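\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\GIT}{\mathrm{GIT}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\oM}{\overline M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\newtheorem{defn}[theorem]{Definition}
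\newtheorem{remark}[theorem]{Remark}

\title[K-moduli of del Pezzo pairs via Hartogs' theorem]{K-moduli of cubic and quartic del Pezzo pairs via Hartogs' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinez-Garcia, Papazachariou and Zhao proved that the K-moduli stacks of del Pezzo surfaces of degree $3$ or $4$ with a weighted anticanonical divisor are variations of GIT quotients. We give a short proof which treats both degrees and all weights at once. The K-semistable locus has a complement of codimension at least two in the parameter space, so Hartogs' theorem and the ampleness of the CM line bundle force it to be the GIT semistable locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-semistable log Fano pairs form moduli stacks with projective good moduli spaces, on which the CM line bundle is ample (cf.\ Theorem \ref{thm:Kmoduli}). The general theory does not say which pairs occur, and the usual way to find out is a comparison with geometric invariant theory (GIT). For del Pezzo surfaces of degrees $4$ and $3$ this goes back to Mabuchi--Mukai \cite{MM93} and Odaka--Spotti--Sun \cite{OSS16}. When a boundary $cD$ is added, both sides depend on a parameter, and one compares the wall crossings of K-moduli \cite{ADL24} with a variation of GIT quotients (VGIT).

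Let $\cM^K_d(c)$ be the K-moduli stack of $\bQ$-Gorenstein smoothable pairs $(X,cD)$, with $X$ a del Pezzo surface of degree $d$ and $D$ anticanonical. Let $\cM^{\GIT}_d(t)$ be the GIT stack of slope $t$ of pairs $(X,H)$, where $H\subset\bP^d$ is a hyperplane and $X\subset\bP^d$ is a cubic surface ($d=3$) or is given by a pencil of quadrics ($d=4$). Their good moduli spaces are written $\oM^K_d(c)$ and $\oM^{\GIT}_d(t)$. The purpose of this note is to give a simpler proof of the main theorem of Martinez-Garcia--Papazachariou--Zhao \cite[Theorem 1.1]{MPZ24}.

\begin{theorem}[cf.\ Theorem \ref{thm:final}]\label{thm:main}
Let $d\in\{3,4\}$ and $c\in(0,1)\cap\bQ$. Put $t(c)=\frac{9c}{8+c}$ for $d=3$ and $t(c)=\frac{6c}{5+c}$ for $d=4$. There are isomorphisms
\[
\cM^K_d(c)\ \simeq\ \cM^{\GIT}_d(t(c)),\qquad \oM^K_d(c)\ \simeq\ \oM^{\GIT}_d(t(c))
\]
of Artin stacks and of their good moduli spaces, compatible with all wall-crossing morphisms.
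\end{theorem}

For small $c$, the comparison is due to Gallardo--Martinez-Garcia--Spotti \cite{GMGS21} when $d=3$ and to Papazachariou \cite{Pap22} when $d=4$. These works draw on computer-assisted descriptions of the GIT quotients \cite{GMG19,Pap22}. The proof in \cite{MPZ24} takes them as the base of an induction over the walls, modelled on \cite{ADL23a}, with one argument to reach each wall and another to leave it.

In related problems the moduli continuity method is run without induction (see \cite{DeV26} for cubic surfaces and \cite{LZ25,CHK25} for threefolds). One first deduces GIT stability from K-stability by reading Hilbert--Mumford weights as Futaki invariants, and then obtains the converse by comparing limits of one-parameter families. The first step is delicate for our pairs, because the limit of $(X,H)$ under a one-parameter subgroup need not be a complete intersection, and then it is not the central fiber of a test configuration.

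Our proof uses neither step. Let $P$ be the projective parameter space of pairs $(X,H)$ and let $U\subseteq P$ be the K-semistable locus. As in \cite{MPZ24}, a bound on singularities gives $\cM^K_d(c)=[U/\PGL(d+1)]$. We then make two observations.
\begin{enumerate}
\item The complement of $U$ contains no divisor. This follows from one Lefschetz pencil on one K-semistable surface, together with a dimension count (Proposition \ref{prop:big}).
\item Let $P_\sigma$ be the non-vanishing locus of an invariant section of a power of the CM line bundle. Then $P_\sigma$ and $U\cap P_\sigma$ are both affine. By (1) they have the same regular functions, so they are equal (Lemma \ref{lem:hartogs}).
\end{enumerate}
Taking the union over $\sigma$ shows that $U$ is the GIT semistable locus. This gives both implications and the isomorphism of stacks simultaneously. No one-parameter subgroup, test configuration, induction over walls or classification of GIT semistable pairs is involved, and neither the case of small $c$ nor the absolute case is assumed. In exchange, we use the ampleness assertion of the general K-moduli theorem, which is also quoted in \cite[\S2.2]{MPZ24}, where the continuity method uses properness.

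Several ingredients have earlier sources. Lemma \ref{lem:hartogs} is a variant of Mumford's converse to the GIT construction \cite[Chapter 1, \S4]{MFK94}, extended by Hausen \cite[\S3]{Hau04}. Those results produce some linearization from a quotient, whereas we need a prescribed one, and (1) is what makes that possible. Ampleness of the CM line bundle has been used before to recognize K-moduli spaces as ample models, for instance in \cite{ADL23b}. Proposition \ref{prop:CM}, Theorem \ref{thm:DuVal} and Proposition \ref{prop:stack} are known statements; we prove them here and give their origins where they appear. The separate results of \cite{MPZ24} on degrees $d=2$ and $d\geq5$ are not treated in this note.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} states the general results that we quote, proves the criterion for an open set to be a semistable locus, and computes the CM line bundle. Section \ref{sec:main} proves Theorem \ref{thm:main}.

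\section{Preliminaries}\label{sec:prelim}

\begin{convention}
All schemes are of finite type over $\bC$. We fix $d\in\{3,4\}$ and $c\in(0,1)\cap\bQ$. By \emph{Hartogs' theorem} we mean that sections of a line bundle on a normal variety extend uniquely across closed subsets of codimension at least two.
\end{convention}

\subsection{K-stability of log del Pezzo pairs}

Let $(X,\Delta)$ be a projective surface pair with $L=-(K_X+\Delta)$ ample. A \emph{divisorial valuation} $v$ is a positive multiple of $\ord_E$ for a prime divisor $E$ over $X$. We write $A_{(X,\Delta)}(v)$ for its log discrepancy and set
\[
S_{(X,\Delta)}(v)=\frac1{L^2}\int_0^\infty\vol(L-yv)\,dy.
\]
Both invariants are homogeneous of degree one in $v$. The reader may take the following criterion as the definition of K-semistability.

\begin{theorem}[cf.\ \cite{Fuj19,Li17}]\label{thm:val}
The pair $(X,\Delta)$ is K-semistable if and only if it is klt and $A_{(X,\Delta)}(v)\geq S_{(X,\Delta)}(v)$ for all divisorial valuations $v$.
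\end{theorem}

We also need three classical facts about surfaces.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition 4.18]{KM98}, \cite[Proposition 3.10]{KSB88})} A klt surface singularity is analytically $\bC^2/\Gamma$, where $\Gamma\subset\GL(2)$ is finite and acts freely away from the origin. If it has a $\bQ$-Gorenstein smoothing and is not Du Val, then it has type $\frac1{ln^2}(1,lna-1)$ with $n\geq2$; in particular $|\Gamma|\geq4$.
\item \textup{(\cite[\S4]{HW81})} If $X$ is a del Pezzo surface of degree $d$ with Du Val singularities, then $|-K_X|$ embeds $X$ in $\bP^d$, as a cubic if $d=3$ and as a complete intersection of two quadrics if $d=4$.
\item \textup{(\cite{Tia90})} There exists a smooth del Pezzo surface of degree $d$ which is K\"ahler--Einstein, and hence K-semistable.
\end{enumerate}
\end{theorem}

\subsection{K-moduli and the CM line bundle}

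\begin{defn}\label{def:smoothable}
Let $D$ be an effective Weil divisor on a normal projective surface $X$. We call $(X,D)$ a \emph{smoothable pair of degree $d$} if it is the central fiber of a flat projective family $(\cX,\cD)\to(0\in B)$ over a smooth curve such that
\begin{enumerate}
\item $-K_{\cX/B}$ and $\cD$ are $\bQ$-Cartier and relatively ample, with $\cD\sim_{\bQ,B}-K_{\cX/B}$, and
\item every other fiber is a smooth del Pezzo surface of degree $d$ with a smooth anticanonical curve.
\end{enumerate}
\end{defn}

As in \cite{ADL24,MPZ24}, the stack $\cM^K_d(c)$ is reduced, so it is determined by its points over reduced schemes $T$. These are the $\bQ$-Gorenstein flat projective families $f\colon(\cX,\cD)\to T$ with $\cD\sim_{\bQ,T}-K_{\cX/T}$ whose fibers $(X,D)$ are smoothable pairs of degree $d$ with $(X,cD)$ K-semistable. Here $\cD$ is a relative Mumford divisor: it is the closure of a relative effective Cartier divisor on $\cX\setminus W$, for some closed subset $W$ finite over $T$.

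Every such family carries a functorial CM $\bQ$-line bundle $\Lambda_{\CM,c}$ on $T$. When $T$, $\cX$ and $\cD$ are smooth varieties, Grothendieck--Riemann--Roch gives its class in $\Pic(T)_\bQ$ as
\begin{equation}\label{eq:CM}
\Lambda_{\CM,c}=-f_*\big((-K_{\cX/T}-c\cD)^3\big)
\end{equation}
(cf.\ \cite[\S3]{CP21}).

\begin{theorem}[K-moduli Theorem, cf.\ \cite{ADL24,BLX22,Xu20,XZ20,LXZ22} and the book \cite{Xu25}]\label{thm:Kmoduli}
K-semistability is Zariski open in $\bQ$-Gorenstein families of log Fano pairs. The stack $\cM^K_d(c)$ is an Artin stack of finite type with a projective good moduli space $\oM^K_d(c)$, and a positive multiple of $\Lambda_{\CM,c}$ is the pullback of an ample line bundle on $\oM^K_d(c)$.
\end{theorem}

\subsection{Good quotients and semistable loci}

Let a reductive group $G$ act on a variety $U$. An invariant morphism $q\colon U\to M$ of schemes is a \emph{good quotient} if it is affine and $(q_*\cO_U)^G=\cO_M$. This holds whenever $[U/G]\to M$ is a good moduli space. Indeed, the second condition is then part of the definition. Moreover $q_*$ is exact on quasi-coherent sheaves, because $U\to[U/G]$ is affine, so $q$ is affine by Serre's criterion (cf.\ \cite[\S3]{Alp13}).

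\begin{lemma}\label{lem:hartogs}
Let a reductive group $G$ act on a normal projective variety $P$, and let $L$ be an ample $G$-linearized line bundle. Let $U\subseteq P$ be an invariant open subset with a good quotient $q\colon U\to M$, where $M$ is projective. Suppose that
\begin{enumerate}
\item $P\setminus U$ has codimension at least two, and
\item $L|_U\simeq q^*N$ equivariantly, for an ample line bundle $N$ on $M$.
\end{enumerate}
Then $U=P^{ss}(L)$.
\end{lemma}

\begin{proof}
For $n>0$, Hartogs' theorem and the projection formula give
\[
H^0(P,L^n)^G=H^0(U,L^n)^G=H^0(M,N^n).
\]
Let $\sigma$ lie in this space, and let $P_\sigma\subseteq P$ and $M_\sigma\subseteq M$ be its non-vanishing loci. They are affine because $L$ and $N$ are ample. Since $q$ is affine, so is $U\cap P_\sigma=q^{-1}(M_\sigma)$. By Hartogs' theorem again, the inclusion $U\cap P_\sigma\subseteq P_\sigma$ induces an isomorphism on rings of regular functions. As both schemes are affine, it is an isomorphism. Thus $P_\sigma=q^{-1}(M_\sigma)$. As $n$ and $\sigma$ vary, the $P_\sigma$ have union $P^{ss}(L)$ by definition, and the $M_\sigma$ cover $M$ by ampleness.
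\end{proof}

\subsection{VGIT of cubic and quartic del Pezzo pairs}

Set $(k,e)=(1,3)$ if $d=3$ and $(k,e)=(2,2)$ if $d=4$. In both cases
\[
d=k+2=ke=e^k,\qquad t(c)=\frac{3ec}{3e-1+c}.
\]
From now on $G=\PGL(d+1)$ and $P=P_1\times P_2$, where
\[
P_1=\Gr\big(k,H^0(\bP^d,\cO(e))\big),\qquad P_2=|\cO_{\bP^d}(1)|.
\]
Each factor has Picard group $\mathbb Z$. We denote the pullbacks of the ample generators by $\eta=\cO(1,0)$ and $\xi=\cO(0,1)$. For rational $t>0$, let $P^{ss}(t)$ be the semistable locus of a sufficiently divisible multiple of $\eta+t\xi$. By definition
\[
\cM^{\GIT}_d(t)=[P^{ss}(t)/G].
\]

We write a point of $P$ as $(X,H)$, where $X\subset\bP^d$ is cut out by the $k$ forms. Over the open subset where $X$ is a normal surface, the pairs $(X,D=X\cap H)$ form a flat $G$-equivariant family, and $\cO_X(D)=\cO_X(1)\simeq\omega_X^{-1}$ by adjunction. Let $U(c)$ be the subset where moreover $(X,cD)$ is K-semistable. It is invariant, and it is open in $P$ by Theorem \ref{thm:Kmoduli}.

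The following formula was found in \cite{GMGS21} for $d=3$ and in \cite{Pap22} for $d=4$.

\begin{prop}\label{prop:CM}
The CM $\bQ$-line bundle of the universal family $f\colon(\cX,c\cD)\to U(c)$ is a positive multiple of $\eta+t(c)\xi$.
\end{prop}

\begin{proof}
The incidence varieties $\cX$ and $\cD$ are smooth, as one sees by projecting to $\bP^d$. Let $h$ be the hyperplane class of $\bP^d$ and let $\mathcal E$ be the dual of the tautological subbundle on $P_1$, so that $c_1(\mathcal E)=\eta$. Then $\cX\subset\bP^d\times U(c)$ is the zero scheme of a regular section of $\cO(e)\boxtimes\mathcal E$. Its class is $e^kh^k+e^{k-1}h^{k-1}\eta$ plus terms of lower degree in $h$, so
\[
f_*(h^2)=d,\qquad f_*(h^3)=\tfrac de\,\eta.
\]
Adjunction gives $-K_{\cX/U(c)}=(d+1)h-(keh+\eta)=h-\eta$, and $\cD$ has class $h+\xi$. By \eqref{eq:CM},
\begin{align*}
\Lambda_{\CM,c}&=-f_*\Big(\big((1-c)h-(\eta+c\xi)\big)^3\Big)
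=-\tfrac de(1-c)^3\eta+3d(1-c)^2(\eta+c\xi)\\
&=\tfrac de(1-c)^2\big((3e-1+c)\eta+3ec\,\xi\big).\qedhere
\end{align*}
\end{proof}

\section{Identification of K-moduli with VGIT in degrees $3$ and $4$}\label{sec:main}

We begin by showing that $U(c)$ accounts for every point of $\cM^K_d(c)$. We then bound its complement and apply Lemma \ref{lem:hartogs}.

The first statement is \cite[Theorem 3.1]{MPZ24}. The division into cases below comes from there and from \cite{ADL24}, and the estimate for $S$ is that of Fujita, Liu and Li--Liu \cite{Fuj18,Liu18,LL19}. Since only one valuation is needed, we can do without the theory of normalized volumes.

\begin{theorem}\label{thm:DuVal}
Let $(X,D)$ be a smoothable pair of degree $d$ with $(X,cD)$ K-semistable. Then $K_X+D\sim0$, and $X$ has Du Val singularities.
\end{theorem}

\begin{proof}
Take a smoothing as in Definition \ref{def:smoothable}. Over $B\setminus\{0\}$ the divisor $K_{\cX/B}+\cD$ is trivial on fibers, so it comes from the base. The central fiber is integral, so $K_{\cX/B}+\cD\sim0$ after shrinking $B$ around $0$. Restriction to the smooth locus of $X$ gives $K_X+D\sim0$. Choose a rational $2$-form $\omega$ on $X$ with divisor $-D$.

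Let $x\in X$. Since $X$ is klt, we can write the germ at $x$ as $\bC^2/\Gamma$, as in Theorem \ref{thm:classical}(1). The quotient map is \'etale away from the origin, so $\omega$ pulls back to $dz_1\wedge dz_2/g$, where $g$ is an equation of the preimage of $D$. Let $m=\ord_0g$ and let $g_m$ be the leading form of $g$. The pullback of $\omega$ is invariant, hence
\[
\gamma^*g_m=\det(\gamma)\,g_m\qquad\text{for all }\gamma\in\Gamma.
\]
If $m=0$, then $\Gamma\subset\SL(2)$ and $x$ is at worst Du Val. If $m=1$, then $\det(\gamma)$ is an eigenvalue of $\gamma$, so the other eigenvalue is $1$. By freeness $\Gamma$ is trivial and $x$ is a smooth point.

Suppose that $m\geq2$, and let $v$ be the restriction of $\ord_0$ to $\cO_{X,x}$. It is a multiple of the valuation given by the exceptional curve of $(\Bl_0\bC^2)/\Gamma$. As the quotient map is \'etale in codimension one,
\[
A_{(X,cD)}(v)=2-cm\leq2(1-c).
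\]
The colength of the ideal $\{v\geq r\}$ is the dimension of the space of $\Gamma$-invariant polynomials of degree less than $r$, which is $r^2/(2|\Gamma|)+O(r)$. For $L=-K_X-cD$, counting conditions on sections therefore gives $\vol(L-yv)\geq L^2-y^2/|\Gamma|$. We integrate over $0\leq y\leq\sqrt{|\Gamma|L^2}$ and use $L^2=d(1-c)^2$ to obtain
\[
S_{(X,cD)}(v)\geq\tfrac23(1-c)\sqrt{d\,|\Gamma|}.
\]
Theorem \ref{thm:val} now yields $d\,|\Gamma|\leq9$. Hence $|\Gamma|\leq3$, and $x$ is at worst Du Val by Theorem \ref{thm:classical}(1).
\end{proof}

The passage to families is the standard frame bundle construction, used also in \cite{ADL23a,MPZ24}.

\begin{prop}\label{prop:stack}
The universal family induces an isomorphism $[U(c)/G]\simeq\cM^K_d(c)$.
\end{prop}

\begin{proof}
By Bertini's theorem, a general curve through a point of $U(c)$ smooths the corresponding pair. So the universal family defines a morphism $[U(c)/G]\to\cM^K_d(c)$. Both stacks are reduced, and it suffices to invert this morphism on families $f\colon(\cX,\cD)\to T$ with $T$ reduced.

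By Theorems \ref{thm:DuVal} and \ref{thm:classical}(2), each fiber $X_s$ is anticanonically embedded in $\bP^d$ as a complete intersection of $k$ forms of degree $e$, and $D_s=X_s\cap H_s$ for a unique hyperplane $H_s$. In particular $\omega_{\cX/T}$ is invertible and $H^i(X_s,\cO(j))=0$ for $i,j>0$. By cohomology and base change, $f_*\omega_{\cX/T}^{-1}$ is locally free of rank $d+1$ and $\cX$ embeds in its projectivization. After replacing $T$ by the $G$-torsor of projective frames, we have $\cX\subset\bP^d\times T$. The kernel of the surjection of vector bundles $H^0(\bP^d,\cO(e))\otimes\cO_T\to f_*\cO_\cX(e)$ has rank $k$ and cuts out $\cX$. It defines a morphism $T\to P_1$.

We check, locally on $T$, that $s\mapsto H_s$ is a morphism too. For a general quadric $Q$, the scheme $Z=\cD\cap(Q\times T)$ is finite over $T$ and lies in the locus where $\cD$ is a relative Cartier divisor. It is cut out of $\cX$ by a fiberwise regular sequence, so it is flat over $T$. The fiber $Z_s$ is a complete intersection of $H_s$ with hypersurfaces of degree at least two, so it lies in no other hyperplane. Thus the map of vector bundles $H^0(\bP^d,\cO(1))\otimes\cO_T\to f_*\cO_Z(1)$ has constant rank $d$. As $T$ is reduced, its kernel is a line subbundle, which defines $T\to P_2$. The resulting hyperplane section has the same fibers as $\cD$, so it equals $\cD$, again because $T$ is reduced.

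We have produced an equivariant morphism from the frame torsor to $U(c)$, along which the universal family pulls back to the given one. Conversely, for a family coming from $[U(c)/G]$, the ambient $\bP^d$-bundle is canonically the projectivization of $f_*\omega^{-1}_{\cX/T}$. Hence the two constructions are mutually inverse.
\end{proof}

In particular $\cM^K_d(c)$ is irreducible, and Theorem \ref{thm:Kmoduli} provides a good quotient
\[
q\colon U(c)\longrightarrow\oM^K_d(c)
\]
with projective target. The next proposition is the key step.

\begin{prop}\label{prop:big}
The complement of $U(c)$ in $P$ has codimension at least two.
\end{prop}

\begin{proof}
Let $X\subset\bP^d$ be a smooth K-semistable del Pezzo surface of degree $d$ (Theorem \ref{thm:classical}(3)). A general line $\ell\subset P_2$ is a Lefschetz pencil on $X$. Every member $D$ is then at worst nodal, so $(X,D)$ is log canonical. The usual interpolation argument (cf.\ \cite[Proposition 2.13]{ADL24}) gives, for any divisorial valuation $v$,
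\[
A_{(X,cD)}(v)=(1-c)A_X(v)+cA_{(X,D)}(v)\geq(1-c)S_X(v)=S_{(X,cD)}(v)>0.
\]
Hence $U(c)$ contains the complete curve $\{X\}\times\ell$.

Suppose that $P\setminus U(c)$ has a component $\Delta$ of codimension one. It is invariant, since $G$ is connected. It misses $\{X\}\times\ell$, so its class is a multiple of $\eta$. Therefore $\Delta=\Delta_0\times P_2$ for an invariant prime divisor $\Delta_0\subset P_1$.

Now $\dim P_1>\dim G$: the inequality reads $19>15$ for $d=3$ and $26>24$ for $d=4$. Since invariant rational functions separate general orbits \cite{Ros63}, there is a non-constant one on $P_1$. Either its divisor of zeros or its divisor of poles is a non-zero invariant effective divisor $\Delta_1$ not containing $\Delta_0$. As $\Pic(P_1)=\mathbb Z$, there are integers $a,b>0$ and a rational function $\varphi$ on $P_1$ with
\[
\operatorname{div}(\varphi)=a\Delta_1-b\Delta_0\neq0.
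\]
This divisor is invariant and $G$ has no non-trivial characters, so $\varphi$ is invariant. Its pullback to $P$ has poles only along $\Delta$, and so is a non-constant invariant regular function on $U(c)$. This is impossible: the domain $H^0(U(c),\cO)^G=H^0(\oM^K_d(c),\cO)$ is finite-dimensional, hence equal to $\bC$.
\end{proof}

\begin{theorem}\label{thm:final}
For every rational $c\in(0,1)$ we have $U(c)=P^{ss}(t(c))$. The resulting isomorphisms $\cM^K_d(c)\simeq\cM^{\GIT}_d(t(c))$ descend to the good moduli spaces and commute with wall crossing.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Kmoduli} and Proposition \ref{prop:CM}, a sufficiently divisible multiple $L$ of the ample class $\eta+t(c)\xi$ is $G$-linearized and satisfies $L|_{U(c)}\simeq q^*N$, with $N$ ample on $\oM^K_d(c)$. This isomorphism is equivariant. Indeed, $G$ is connected and has no non-trivial characters, so a line bundle on a $G$-variety has at most one linearization \cite[Proposition 1.4]{MFK94}. By Proposition \ref{prop:big}, Lemma \ref{lem:hartogs} applies and gives $U(c)=P^{ss}(t(c))$. With Proposition \ref{prop:stack} we conclude that
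\[
\cM^K_d(c)\ \simeq\ [U(c)/G]\ =\ [P^{ss}(t(c))/G]\ =\ \cM^{\GIT}_d(t(c)).
\]

For $0<\epsilon\ll1$, the wall-crossing morphisms $\cM^K_d(c\pm\epsilon)\to\cM^K_d(c)$ keep the family $(\cX,\cD)$ and change only the coefficient. Under Proposition \ref{prop:stack} they are thus induced by the inclusions $U(c\pm\epsilon)\subseteq U(c)$. These are the inclusions $P^{ss}(t(c\pm\epsilon))\subseteq P^{ss}(t(c))$, which define the VGIT wall crossings. Finally, good moduli spaces are universal for maps to algebraic spaces \cite[Theorem 6.6]{Alp13}, so the isomorphisms and these compatibilities descend.
\end{proof}

\begin{remark}
The argument also covers the absolute case of \cite{MM93,OSS16} in degrees $3$ and $4$. One deletes $D$ and the factor $P_2$ and sets $c=0$. The volume estimate in Theorem \ref{thm:DuVal} then applies at every point, and the pencil in Proposition \ref{prop:big} is not needed.
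\end{remark}

\begin{thebibliography}{GMGS21}

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[ADL23a]{ADL23a} K.~Ascher, K.~DeVleming and Y.~Liu, \emph{K-moduli of curves on a quadric surface and K3 surfaces}, J. Inst. Math. Jussieu \textbf{22} (2023), 1251--1291.

\bibitem[ADL23b]{ADL23b} K.~Ascher, K.~DeVleming and Y.~Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. \textbf{232} (2023), 471--552.

\bibitem[ADL24]{ADL24} K.~Ascher, K.~DeVleming and Y.~Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. \textbf{128} (2024), e12615.

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022), 2753--2797.

\bibitem[Che+25]{CHK25} I.~Cheltsov, D.~Hwang, A.~K\"uronya, A.~Laface, F.~Mangolte, A.~Massarenti, J.~Park and J.~Zhao, \emph{On K-stability of Fano's last Fanos}, arXiv:2507.08528.

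\bibitem[CP21]{CP21} G.~Codogni and Z.~Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. \textbf{223} (2021), 811--894.

\bibitem[DeV26]{DeV26} K.~DeVleming, \emph{On moduli of Fano varieties: an introduction to K-stability and K-moduli}, arXiv:2602.20280.

\bibitem[Fuj18]{Fuj18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem[GMG19]{GMG19} P.~Gallardo and J.~Martinez-Garcia, \emph{Moduli of cubic surfaces and their anticanonical divisors}, Rev. Mat. Complut. \textbf{32} (2019), 853--873.

\bibitem[GMGS21]{GMGS21} P.~Gallardo, J.~Martinez-Garcia and C.~Spotti, \emph{Applications of the moduli continuity method to log K-stable pairs}, J. Lond. Math. Soc. \textbf{103} (2021), 729--759.

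\bibitem[Hau04]{Hau04} J.~Hausen, \emph{Geometric invariant theory based on Weil divisors}, Compos. Math. \textbf{140} (2004), 1518--1536.

\bibitem[HW81]{HW81} F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB88} J.~Koll\'ar and N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[LL19]{LL19} C.~Li and Y.~Liu, \emph{K\"ahler--Einstein metrics and volume minimization}, Adv. Math. \textbf{341} (2019), 440--492.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

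\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[LZ25]{LZ25} Y.~Liu and J.~Zhao, \emph{K-moduli of Fano threefolds and genus four curves}, J. Reine Angew. Math. \textbf{824} (2025), 1--38.

\bibitem[MM93]{MM93} T.~Mabuchi and S.~Mukai, \emph{Stability and Einstein--K\"ahler metric of a quartic del Pezzo surface}, in: Einstein metrics and Yang--Mills connections, Dekker, 1993, 133--160.

\bibitem[MPZ24]{MPZ24} J.~Martinez-Garcia, T.~S.~Papazachariou and J.~Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.

\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[OSS16]{OSS16} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. \textbf{102} (2016), 127--172.

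\bibitem[Pap22]{Pap22} T.~S.~Papazachariou, \emph{K-moduli of log Fano complete intersections}, arXiv:2212.09332.

\bibitem[Ros63]{Ros63} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. \textbf{35} (1963), 487--489.

\bibitem[Tia90]{Tia90} G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990), 101--172.

\bibitem[Xu20]{Xu20} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. \textbf{191} (2020), 1003--1030.

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[XZ20]{XZ20} C.~Xu and Z.~Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. \textbf{192} (2020), 1005--1068.

\end{thebibliography}

\end{document}
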